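# A short proof of the integrability of the rubber Chaplygin sphere in $\mathbb R^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of all four parts of the main theorem of Jovanović's *LR and L+R systems*: the invariant measure, the Hamiltonization, algebraic complete integrability, and the reconstruction of the motion on $SO(n)$. One differentiation shows that a certain symmetric operator is constant in space. Its eigenvalues give the first integrals, and its eigenvectors give the attitude of the ball. One identity for the symplectic form then gives independence, commutativity and linearization together. No result about another integrable system is used.

## 1. Introduction

### The system

Let $n\ge3$ and $N=n-1$. For vectors write $\xi\wedge\eta=\xi\eta^T-\eta\xi^T$. On $so(n)$ use the scalar product $\langle X,Y\rangle=-\frac12\operatorname{tr}XY$, so that $\langle X,\xi\wedge\eta\rangle=(X\eta,\xi)$.

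A balanced ball of mass $m$ and radius $\rho$ rolls on a hyperplane with unit normal $\Gamma$. Its attitude is $g\in SO(n)$ and its centre is $r$. Put $\omega=g^{-1}\dot g$ and $\gamma=g^{-1}\Gamma$. The Lagrangian is $\frac12\langle I\omega,\omega\rangle+\frac m2|\dot r|^2$. Slipping and twisting are forbidden:
$$\dot r=\rho\, g\omega\gamma,\qquad \omega\in\mathfrak h^\gamma:=\gamma\wedge\mathbb R^n .$$
Since $\dot\gamma=-\omega\gamma$, the second condition says that $\omega=\gamma\wedge\dot\gamma$.

As in [J], assume that $\mathcal I=I+m\rho^2$ has the form
$$\mathcal I(\xi\wedge\eta)=A\xi\wedge A\eta$$
with $A$ diagonal and positive definite. Put
$$a=(A\gamma,\gamma),\qquad p=-(\mathcal I\omega)\gamma .$$
The *reduced system* is the equation of motion for $(\gamma,p)$ on $T^*S^{n-1}=\{(\gamma,\gamma)=1,\ (\gamma,p)=0\}$. Let $\sigma$ be the canonical volume form of this space.

**Theorem** ([J, Theorem 6.3]).

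1. *The reduced system preserves the measure $\det(\mathcal I|_{\mathfrak h^\gamma})^{-1/2}\sigma$, which is a constant multiple of $a^{-(n-2)/2}\sigma$. Here $\mathcal I$ is restricted as a quadratic form.*
2. *In the time $d\tau=dt/\sqrt a$, with $'=d/d\tau$, the reduced system is the geodesic flow on $S^{n-1}$ with Lagrangian*
$$L^*=\frac1{2a}\Big[(A\gamma',\gamma')(A\gamma,\gamma)-(A\gamma,\gamma')^2\Big].$$
3. *If the eigenvalues of $A$ are distinct, this flow is algebraically completely integrable, and its generic invariant manifolds are $(n-1)$-dimensional tori.*
4. *In that case $g(t)$ is recovered from a generic reduced motion by algebraic operations. The generic trajectories $(g,\omega)$ are straight lines on invariant $(n-1)$-dimensional tori, traversed uniformly in the time $\tau$.*

We take *algebraically completely integrable* in the strong sense. There are $N$ independent commuting polynomial integrals, the Hamiltonian among them. Their generic complex level set is isomorphic to a Zariski open subset of an abelian variety, on which their Hamiltonian vector fields are translation invariant.

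The formula for $L^*$ is printed in the arXiv version of [J] without the factor $1/a$. This is a misprint; compare [GJ, §5] with $\epsilon=1$. Indeed, we shall see that $L^*$ is conserved. If the printed Lagrangian $aL^*$ described the motion, it would be conserved too. Then $a$ would be constant along every motion, which forces $A$ to be scalar.

### Known proofs

The proof in [J] identifies the system with the $n$-dimensional Veselova problem and quotes Fedorov and Jovanović [FJ1]. That paper uses Chaplygin reduction and the theory of invariant measures of LR systems. For part 4 it passes, by a different time change, to the Neumann system. From there it passes to geodesics on an ellipsoid and to the orthogonal frames attached to them.

Three later papers give other proofs of parts of the theorem.

- Fedorov and Jovanović [FJ2] give a short direct proof of the Hamiltonization, and a trajectorial equivalence with the geodesic flow on the ellipsoid.
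- García-Naranjo and Marrero [GM] derive the measure and the Hamiltonization from a general criterion for Chaplygin systems.
- Gajić and Jovanović [GJ] use the Maupertuis principle to reduce integrability to that of Braden's system.

For $n=3$, reconstruction is immediate from the frame $\gamma,p,\gamma\times p$; see [FGM, §3]. For general $n$ and $A$, the only route to part 4 that I know goes through the theory of geodesics on quadrics.

### What is new

The theorem is known. The contribution is a proof that works directly with the rolling equations and uses only the time change in the statement. It makes two simplifications.

- The one-line Lemma of §3 replaces the passage through the Neumann system and the geometry of confocal quadrics. It produces the integrals and the reconstruction at once.
- Identity (10) of §4 gives the independence and commutativity of these integrals and the linearization of their flows. We do not put the metric in Stäckel form or compute any Poisson bracket.

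Several ingredients are classical. The conservation of $gp$ is the Noether law for LR systems [FJ1, FGM]. The operator $K$ below is Moser's matrix for the ellipsoid [Mo], so the Lemma is a form of Chasles' theorem, proved here from scratch. Integrals of the form (5) are familiar from Benenti [B] and Topalov–Matveev [TM]. The $u_j$ of §4 are the sphero-conical coordinates, and §5 adapts Mumford's description of the Neumann system [Mu]. I claim no novelty for §2, which is included to make the proof complete.

Sections 2–4 use only linear algebra, calculus and the Liouville–Arnold theorem [Ar]. Section 5 justifies the word "algebraically" in part 3, using four textbook facts stated there.

## 2. Hamiltonization and the measure

The *compression* of a symmetric operator to a subspace is the operator defined by restricting its quadratic form. If $e$ is a unit vector, the definition of a cofactor gives
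$$\det(\text{compression of }T\text{ to }e^\perp)=(\operatorname{adj}(T)e,e).\tag{1}$$

Let $B=A^{-1}=\operatorname{diag}(b_1,\dots,b_n)$, and let $S$ be its compression to $\gamma^\perp$. Thus $S\xi=B\xi-(B\xi,\gamma)\gamma$, and $\det S=a\det B$ by (1). Put
$$x=A\gamma/\sqrt a,\qquad G=A-xx^T .$$
Then $G\gamma=0$, and $BG\xi-\xi$ is always a multiple of $\gamma$. Hence $G=S^{-1}$ on $\gamma^\perp$. From $\mathcal I\omega=A\gamma\wedge A\dot\gamma$ we get
$$p=aA\dot\gamma-(A\gamma,\dot\gamma)A\gamma=a\,G\dot\gamma=a^{3/2}\dot x.\tag{2}$$

**Equations of motion.** The virtual displacements are $(\delta g\,g^{-1},\delta r)=(\xi\wedge\Gamma,\rho\xi)$ with $\xi\perp\Gamma$. D'Alembert's principle reads
$$0=\Big\langle\frac d{dt}\big(g(I\omega)g^{-1}\big),\xi\wedge\Gamma\Big\rangle+m\rho(\ddot r,\xi)=-\Big(\frac d{dt}(gp),\xi\Big).$$
Since $gp\perp\Gamma$, this says exactly that **$gp$ is constant**. So the reduced system is $\dot\gamma=-\omega\gamma$, $\dot p=-\omega p$, as in [J]. By (2), it can be written as
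$$\dot\gamma=Sp/a,\qquad \dot p=-(\dot\gamma,p)\gamma.\tag{3}$$

**Proof of part 2.** Put $y=p/\sqrt a$ and $c=(By,\gamma)$. By (3), $\gamma'=Sy=By-c\gamma$. Hence $a'=2(A\gamma,\gamma')=-2ca$, and
$$y'=\dot p-\frac{a'}{2a}\,y=-(\gamma',y)\gamma+cy .$$
Let $M=\{(\gamma,\gamma)=1,\ (\gamma,y)=0\}$, with the canonical form $\varpi=\sum_i dy_i\wedge d\gamma_i$. A tangent vector to $M$ satisfies $(\gamma,\delta\gamma)=0$ and $(\gamma,\delta y)+(y,\delta\gamma)=0$. Therefore
$$(\gamma',\delta y)-(y',\delta\gamma)=(By,\delta y)=\delta H,\qquad H:=\tfrac12(By,y)=\tfrac12(Sy,y).$$
These are Hamilton's equations for $H$. The Legendre transform of $H$ is $\frac12(G\gamma',\gamma')=L^*$. ∎

**Proof of part 1.** The $\tau$-flow preserves the Liouville measure of $\varpi$, which is $a^{-N/2}\sigma$. Its vector field is $\sqrt a$ times that of the $t$-flow. So the $t$-flow preserves $\sqrt a\cdot a^{-N/2}\sigma=a^{-(n-2)/2}\sigma$.

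The map $\xi\mapsto\gamma\wedge\xi$ is an isometry from $\gamma^\perp$ onto $\mathfrak h^\gamma$, and $\langle\mathcal I(\gamma\wedge\xi),\gamma\wedge\xi\rangle=a(G\xi,\xi)$. Hence
$$\det(\mathcal I|_{\mathfrak h^\gamma})=a^N/\det S=a^{n-2}\det A.\qquad∎$$

## 3. An operator that is constant in space

Suppose $p\neq0$. Let $K$ be the compression of $G$ to $W=\{\gamma,p\}^\perp$. The subspace $gW$ is constant, because $g\gamma$ and $gp$ are.

**Lemma.** *The operator $gKg^{-1}$ on $gW$ is constant along every motion.*

*Proof.* Let $\xi(t)\in W$ with $g\xi$ constant. Then $\dot\xi=-\omega\xi=-(\dot\gamma,\xi)\gamma$. Since $G\gamma=0$, and $\dot x$ is parallel to $p$ by (2),
$$\frac d{dt}(G\xi,\xi)=2(G\dot\xi,\xi)-2(x,\xi)(\dot x,\xi)=0.\qquad∎$$

**The eigenvectors give the attitude.** Suppose that $K$ has simple spectrum. Let $E(t)$ be the orthogonal matrix whose columns are $\gamma$, $p/|p|$ and unit eigenvectors of $K$, chosen continuously in $t$. It depends algebraically on $(\gamma,p)$. By the Lemma $gE$ is constant, so
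$$g(t)=g(0)\,E(0)\,E(t)^T.\tag{4}$$

**The eigenvalues give the integrals.** Taking adjugates on $\gamma^\perp$, define
$$F(\lambda)=\tfrac12\big(\operatorname{adj}(\lambda-S)\,Sy,\,y\big)=\sum_{k=0}^{N-1}F_k\lambda^k.\tag{5}$$
The $F_k$ are polynomials in $(\gamma,y)$, by the Cayley–Hamilton theorem, and $F_{N-1}=H$.

On $\gamma^\perp$ we have $1-\lambda G=-G(\lambda-S)$ and $\operatorname{adj}G=S/\det S$. Apply (1) to $T=1-\lambda G$ and $e=y/|y|$, and use $|y|^2\det S=|p|^2\det B$. This gives
$$2F(\lambda)=(-1)^n\,|p|^2\,\det B\,\det(1-\lambda K).\tag{6}$$
So the $F_k$ are first integrals, and their values determine $|p|$ and the spectrum of $K$.

## 4. Integrability and invariant tori

From now on the $b_i$ are distinct. We compute on the complexification $M_{\mathbb C}$ of $M$, with the scalar product extended bilinearly. It is a vector bundle over a smooth irreducible quadric. It has dimension $2N$, and $M$ is Zariski dense in it.

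Let $u_1,\dots,u_N$ be the eigenvalues of $S$. Put
$$\chi(\lambda)=\det(\lambda-B),\qquad \Delta_j=\prod_{l\ne j}(u_j-u_l).$$
By (1), $\prod_j(\lambda-u_j)=\sum_i\gamma_i^2\prod_{l\neq i}(\lambda-b_l)$. Equivalently,
$$\gamma_i^2=\phi_i(u):=\frac{\prod_j(b_i-u_j)}{\prod_{l\ne i}(b_i-b_l)},\qquad i=1,\dots,n.\tag{7}$$
Conversely, given any $u$, Lagrange interpolation shows that each solution $\gamma$ of (7) is a unit vector for which $S$ has the eigenvalues $u_j$.

Where the $u_j$ are distinct, $S$ has a local holomorphic orthonormal eigenbasis $e_j$. Put $y_j=(y,e_j)$ and $\beta_j=(B\gamma,e_j)$, so that $Be_j=u_je_j+\beta_j\gamma$. Then
$$F(u_j)=\tfrac12\Delta_ju_jy_j^2,\qquad \chi(u_j)=-\Delta_j\beta_j^2,\qquad du_j=-2\beta_j\,(e_j,d\gamma).\tag{8}$$
The first formula is (5) in the eigenbasis. For the second, write $u_j-B$ in the basis $e_1,\dots,e_N,\gamma$. Its $j$-th row and column vanish except for their last entry $-\beta_j$; expand the determinant along them. For the third, differentiate $u_j=(Be_j,e_j)$ and use $(e_j,de_j)=0$ and $(\gamma,de_j)=-(e_j,d\gamma)$.

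Let $M^\circ\subset M_{\mathbb C}$ be the Zariski open set where the $u_j$ are distinct and $u_j\chi(u_j)F(u_j)\ne0$ for all $j$. It is nonempty, because the $u_j$ and then the $y_j$ can be chosen freely.

On $M^\circ$ every $\beta_j$ is nonzero. By (8), the $u_j$ are local coordinates on the sphere, and $(y,d\gamma)=\sum_j\pi_j\,du_j$ with $\pi_j=-y_j/(2\beta_j)$. The first two formulas of (8) now give
$$F(u_j)=-2u_j\chi(u_j)\,\pi_j^2.\tag{9}$$

Put $w_j=-4u_j\chi(u_j)\pi_j$, which is nonzero. Differentiate (9) and wedge with $du_j$:
$$\sum_k u_j^k\,dF_k\wedge du_j=w_j\,d\pi_j\wedge du_j .$$
Divide by $w_j$ and sum over $j$:
$$\boxed{\ \varpi=\sum_{k=0}^{N-1}dF_k\wedge\theta_k,\qquad\theta_k=\sum_{j=1}^N\frac{u_j^k\,du_j}{w_j}.\ }\tag{10}$$

Since $\varpi$ is nondegenerate, the $2N$ forms $dF_k,\theta_k$ are a coframe on $M^\circ$. In particular, the $F_k$ are independent. Let $X_l$ be the Hamiltonian vector field of $F_l$, defined by $\iota_{X_l}\varpi=-dF_l$. Comparing coefficients in this coframe gives
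$$dF_k(X_l)=0,\qquad \theta_k(X_l)=\delta_{kl}.\tag{11}$$
So the $F_k$ commute on $M^\circ$, and hence everywhere.

Call a value $f=\sum_k f_k\lambda^k$ of the map $F:M_{\mathbb C}\to\mathbb C^N$ *generic* if:

- it is a regular value;
- $Z^\circ=Z\cap M^\circ$ is dense in the level set $Z=\{F=f\}$;
- the polynomial $R(\lambda)=-8\lambda\chi(\lambda)f(\lambda)$ has $2N+1$ distinct roots.

Each condition holds outside a proper algebraic subset of $\mathbb C^N$. For the second, note that $M_{\mathbb C}\setminus M^\circ$ has dimension less than $2N$, so it meets a general level in dimension less than $N$. Thus the generic levels contain an open dense subset of $M$ of full measure.

**Proof of part 3: the real tori.** The real levels of $F$ are compact, because $H$ is proper. By the Liouville–Arnold theorem, each component of a generic real level is a torus $\mathbb T=\mathbb R^N/\Lambda$ on which the motion is linear in $\tau$. ∎

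**Proof of part 4.** On such a torus, (6) shows that $|p|$ is a nonzero constant and that the spectrum of $K$ is constant and simple. So (4) recovers $g(t)$.

Take a motion $(g,\omega)$ over $\mathbb T$, and let $p_0=gp$ and $K_0=gKg^{-1}$. Let $\widetilde{\mathbb T}$ be the set of all states over $\mathbb T$ with these values of $gp$ and $gKg^{-1}$. It is invariant by the Lemma.

Over a given point of $\mathbb T$, the velocity $\omega$ is determined. The conditions on $g$ say that it maps $\gamma$ to $\Gamma$, maps $p$ to $p_0$, and maps each of the $n-2$ eigenlines of $K$ to the corresponding eigenline of $K_0$. Exactly $2^{n-3}$ rotations do this, and locally they depend smoothly on the point.

So $\widetilde{\mathbb T}\to\mathbb T$ is a finite covering. Each component of $\widetilde{\mathbb T}$ is therefore a torus $\mathbb R^N/\Lambda_1$, with $\Lambda_1$ of finite index in $\Lambda$. The motion on it is the lift of a linear flow, so it is linear in $\tau$. ∎

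## 5. The complex level sets

It remains to prove algebraic integrability. We use the following standard facts about complex varieties.

- **(a)** For a smooth projective curve $C$ of genus $N$, the Abel map from the symmetric power $C^{(N)}$ to the Jacobian $J$ is a birational morphism. The invariant 1-forms on $J$ pull back to the forms $\sum_j\nu(P_j)$, with $\nu$ holomorphic on $C$ (Jacobi inversion; [Mi, Ch. VII, §5]).
- **(b)** A connected finite unramified cover of an abelian variety is an abelian variety. It corresponds to a sublattice of the period lattice.
- **(c)** A rational map from a smooth variety to an abelian variety is a morphism [Mi, Ch. V, Theorem 3.1].
- **(d)** An étale birational morphism of smooth irreducible varieties is an open immersion (Zariski's main theorem).

Fix a generic $f$. The curve $C:\ w^2=R(\lambda)$ has genus $N$, and the forms $\lambda^kd\lambda/w$, $0\le k<N$, are a basis of its holomorphic differentials.

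Let $V\subset C^{(N)}$ consist of the divisors $D=\sum_j(u_j,w_j)$ with the $u_j$ finite and distinct and all $w_j\ne0$. On $V$ the $\theta_k$ form a coframe, by Vandermonde's determinant. By (a) and (d), we may regard $V$ as a Zariski open subset of $J$, and the $\theta_k$ as a basis of the invariant forms.

**Step 1: $Z^\circ$ is a covering of $V$.** By (9), $w_j^2=R(u_j)$ on $Z^\circ$. By (8),
$$w_j=-2\Delta_ju_j\beta_jy_j=-2\big(\operatorname{adj}(u_j-S)Sy,\,B\gamma\big).$$
So we have a morphism
$$Z^\circ\longrightarrow\{(D,\gamma)\in V\times\mathbb C^n:\ \gamma_i^2=\phi_i(D)\text{ for all }i\}.$$
It is bijective. Indeed, given $(D,\gamma)$, the $w_j$ determine a unique $y$. For this $y$ we have $F(u_j)=f(u_j)$ at $N$ distinct points, so $F=f$.

Both sides are smooth of pure dimension $N$, so the map is an isomorphism. Thus $Z^\circ\to V$ is a $2^n$-sheeted covering whose sheets differ by the signs of the $\gamma_i$.

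**Step 2: it is connected.** Keep $u_2,\dots,u_N$ fixed. Move $u_1$ along a loop that avoids them and the roots of $R$, winds once around each of $0$ and $b_i$, and winds around no other root. Then $w_1$ returns to its initial value. By (7), $\gamma_i$ changes sign and the other components of $\gamma$ do not. So the monodromy is transitive. Since $V$ is connected, so is $Z^\circ$.

**Step 3: it extends over $J$ without ramification.** On $C$, the function $b_i-\lambda$ has one double zero and one double pole, so it is locally the square of a meromorphic function. By (7), the same is true of $\phi_i$ on $C^{(N)}$. The birational morphism $C^{(N)}\to J$ is an isomorphism outside a subset of $J$ of codimension at least two. Hence all multiplicities in the divisor of $\phi_i$ on $J$ are even.

Locally on $J$ we can therefore write $\phi_i=\varepsilon_ih_i^2$, with $h_i$ rational and $\varepsilon_i$ regular and nowhere zero. The equations $(\gamma_i/h_i)^2=\varepsilon_i$ extend $Z^\circ\to V$ to a finite unramified covering $\mathcal A\to J$.

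By Step 2 and (b), $\mathcal A$ is an abelian variety. It contains $Z^\circ$ as a Zariski open subset. By (11), the $X_l$ agree on $Z^\circ$ with a basis of the invariant vector fields of $\mathcal A$.

**Step 4: all of $Z$ embeds.** The level set $Z$ is smooth, and $Z^\circ$ is dense in it. By (c), the inclusion $Z^\circ\subset\mathcal A$ extends to a birational morphism $Z\to\mathcal A$. By continuity, this morphism maps the $X_l$ to the same invariant basis at every point. So it is étale, and by (d) it is an open immersion.

Thus $Z$ is a Zariski open subset of an abelian variety, and all the $X_l$ are translation invariant on it. This completes part 3 and the proof of the Theorem. ∎
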